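\documentclass{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\title{Tangents of Ahlfors regular Lipschitz differentiability spaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
G.~C.~David proved that, at almost every point of an $n$-dimensional chart in an Ahlfors $n$-regular Lipschitz differentiability space, all tangents are uniformly rectifiable. We give a short proof that starts from the definition of a chart and uses only textbook measure theory and metric geometry. It needs no Alberti representations, curve fragments or dyadic cubes. It also yields the stronger conclusion, due to Bate and Li, that the chart is rectifiable, and shows that all these tangents are bi-Lipschitz equivalent to $\R^n$.
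\end{abstract}

\section{Introduction}

Cheeger \cite{Ch99} showed that Rademacher's theorem holds, with respect to suitable charts, in every doubling metric measure space with a Poincar\'e inequality. Spaces in which this conclusion holds are called Lipschitz differentiability spaces. They can be far from Euclidean at small scales, as the Heisenberg group shows. The following theorem of G.~C.~David says that Euclidean behavior is forced when the dimension of a chart equals the dimension of Ahlfors regularity.

\begin{thm}[\cite{GCD15}, Theorem 1.1]\label{main}
Suppose that $U$ is an $n$-dimensional chart in a complete, Ahlfors $n$-regular Lipschitz differentiability space $X$. Then $\mathcal{H}^n$-almost every $x\in U$ has the following properties. All tangents of $X$ at $x$ are uniformly rectifiable, with constants that may depend on $x$ but not on the tangent, and at least one of them is bi-Lipschitz equivalent to $\R^n$.
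\end{thm}

The purpose of this paper is to give a simpler proof. We obtain the theorem in a stronger form, in which $\phi$ denotes the coordinate map of the chart.

\begin{thm}\label{strong}
Under the hypotheses of Theorem \ref{main}, almost all of $U$ is covered by countably many compact sets on which $\phi$ is bi-Lipschitz. For almost every $x\in U$ there is $L\geq 1$ such that every tangent of $X$ at $x$ admits an $L$-bi-Lipschitz map onto $\R^n$.
\end{thm}

Theorem \ref{strong} is also known: it follows from the work of Bate and Li \cite{BL17}. Only the proof is new.

The proof in \cite{GCD15} has three substantial ingredients. These are Bate's theorem that an $n$-dimensional chart carries $n$ independent Alberti representations \cite{Ba15}, an extension of Le Donne's theorem on changing the base point of a tangent \cite{Le11}, and G.~David's theorem on bi-Lipschitz pieces \cite{Da88}. Bate and Li also start from Alberti representations. They follow curve fragments through an iterated grid construction to show that $\phi$ maps small balls onto most of a ball, and then apply a version of G.~David's theorem. Bate \cite{Ba24} later found a short argument for this last step. Bate and Weigt \cite{BW25} removed the lower density hypothesis of \cite{BL17}, by an argument that reduces to that paper.

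Thus the shortest route previously known to us consists of the construction of Alberti representations, the grid construction, and the argument of \cite{Ba24}. We replace the first by one explicit non-differentiable function and the second by one minimization. The third is included in full.

\subsection{Notation and definitions}

Balls $B(x,r)$ are open, and $\Sph$ is the unit sphere of $\R^n$. We write $|E|$ for the Lebesgue measure of $E\subseteq\R^n$ and $\omega_n$ for that of the unit ball. For a function $g$ on $X$ we put
$$\Delta g(x,y)=g(y)-g(x),$$
and we write $\Delta g$ when the pair $(x,y)$ is clear.

Throughout, $(X,d)$ is complete and carries the measure $\mu=\mathcal{H}^n$, normalized to agree with Lebesgue measure on $\R^n$. \emph{Ahlfors $n$-regularity} means that
$$C_0^{-1}r^n\leq\mu(B(x,r))\leq C_0r^n\qquad(x\in X,\ 0<r\leq\diam X).$$
In particular $\mu$ is a doubling Radon measure, so almost every point of a Borel set $E$ is a density point of $E$ (\cite{He01}, Theorem 1.8). At a density point $x\in E$,
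\begin{equation}\label{density}
\dist(y,E)=o(d(x,y))\quad\text{as }y\to x,
\end{equation}
because the ball $B(y,\dist(y,E))$ lies in $B(x,2d(x,y))\setminus E$ and $\mu$ is doubling.

\begin{definition}
A \emph{chart of dimension $n$} is a set $U\subseteq X$ of positive measure together with a Lipschitz map $\phi$ into $\R^n$ such that, for every Lipschitz $f\colon X\to\R$ and almost every $x\in U$, there is a unique $df_x\in\R^n$ with
\begin{equation}\label{diff}
\Delta f(x,y)=df_x\cdot\Delta\phi(x,y)+o(d(x,y))\quad\text{as }y\to x.
\end{equation}
A \emph{Lipschitz differentiability space} is a space covered by countably many charts, of any dimensions.
\end{definition}

We fix one chart $(U,\phi)$ of dimension $n$. Discarding a null set, we take $U$ to be Borel. After extending and rescaling $\phi$, we assume that it is defined and $1$-Lipschitz on all of $X$. By \eqref{density}, at density points of $U$ it makes no difference whether $y$ in \eqref{diff} ranges over $U$ or over $X$. We let it range over $X$.

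A \emph{tangent} of $X$ at $x$ is a complete pointed Gromov--Hausdorff limit $(Y,d_Y,y_0)$ of the spaces $(X,r_j^{-1}d,x)$, where $r_j\to0$. This means that there are maps $\psi_j\colon Y\to X$ such that, for each $R>0$:
\begin{enumerate}[(T1)]
\item $d(\psi_j(y_0),x)=o(r_j)$, and $d(\psi_j(a),\psi_j(b))=r_jd_Y(a,b)+o(r_j)$ uniformly for $a,b\in B(y_0,R)$;
\item $B(x,Rr_j)$ lies within distance $o(r_j)$ of $\psi_j(B(y_0,R+1))$.
\end{enumerate}
Since $X$ is doubling, tangents exist at every point, and closed balls in a tangent are compact (see \cite{BBI01}, Section 8.1).

\begin{definition}
An Ahlfors $n$-regular space is \emph{uniformly rectifiable} if, for some $\alpha,\beta>0$, each ball $B$ has a subset of measure at least $\alpha\mathcal{H}^n(B)$ that admits a $\beta$-bi-Lipschitz embedding into $\R^n$.
\end{definition}

We use the $5r$-covering lemma and McShane's extension theorem (\cite{He01}, Theorems 1.2 and 6.2). We also use measurable selection in the following form, which is the Jankov--von Neumann theorem followed by Lusin's theorem (\cite{Kec95}, Theorems 18.1, 21.10 and 17.12).
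\begin{enumerate}
\item[(S)] Let $Z$ be a Borel subset of a Polish space, and let $\pi$ be a continuous map from $Z$ to a Polish space with a Radon measure. Then $\pi(Z)$ is measurable. If it has positive measure, then $\pi$ has a continuous right inverse on some compact subset of $\pi(Z)$ of positive measure.
\end{enumerate}

\subsection{Outline of the proof of Theorem \ref{main}}

In Section \ref{ascentsection} we show that, from almost every point of $U$, one can move $\phi$ a definite amount in any prescribed direction, at every small scale. If this fails in a direction $v$, then $v\cdot\phi$ has approximate local maxima at arbitrarily small scales. Slicing off these maxima gives very small functions whose differentials are close to $v$. An alternating sum of such functions is not differentiable. The statement of this step also follows from \cite{Ba15}, and it is a one-sided relative of the Lip-lip condition of Keith \cite{Kei04}; see also \cite{Sc16,CKS16}. Summing functions at widely separated scales is a familiar way to defeat differentiability, used in this setting in \cite{BS13} and in Section 4 of \cite{Ba15}. What allows us to do without curves is the slicing construction of Lemma \ref{bump}.

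In Section \ref{coversection} we take a compact set $K$ of such points and a point $p\in\R^n$ missed by $\phi(K)$. Minimizing a penalized distance to $p$, as in Ekeland's principle \cite{Ek74}, produces a hole in $K$ whose image is close to $p$. So $\phi(K)$ misses little when $K$ has high density. The estimate, and the idea of charging missed points to holes, come from Section 3 of \cite{BL17}.

In Section \ref{piecesection} we pass to a subset on which $\phi$ is injective. Disjoint balls then have disjoint images, each filling most of a ball, and this forces a bi-Lipschitz bound. Here we follow \cite{Ba24}, which builds on an idea of \cite{Da88}. Section \ref{proofsection} passes to tangents and completes the proof. Section \ref{corsection} records two by-products.

\section{Moving the coordinates in every direction}\label{ascentsection}

For $x\in X$, $v\in\Sph$ and $r>0$, let
$$S(x,v,r)=\frac1r\sup_{y\in B(x,r)}v\cdot\Delta\phi(x,y),\qquad s(x,v)=\liminf_{r\to0}S(x,v,r).$$
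For $0<c<1$, let $U_c$ be the set of $x\in U$ such that $S(x,v,r)\geq2c$ for all $v\in\Sph$ and $0<r<c$. The function $S$ is non-negative, lower semicontinuous in $x$, $1$-Lipschitz in $v$ and left-continuous in $r$. Hence $s$ and $U_c$ are Borel. The sets $U_c$ increase as $c$ decreases.

\begin{prop}\label{ascent}
Almost every point of $U$ belongs to $U_c$ for some $c>0$.
\end{prop}

The proof rests on the following construction.

\begin{lemma}\label{bump}
Let $K\subseteq X$ be compact and non-empty, and let $v\colon K\to\Sph$ be continuous, with $s(x,v(x))=0$ for all $x\in K$. Then for all $\eta,\delta\in(0,1)$ there are a $2$-Lipschitz function $h\colon X\to[0,\delta]$ and a radius $\rho\in(0,\delta)$ such that
\begin{equation}\label{bumpeq}
|\Delta h(x,y)-v(x)\cdot\Delta\phi(x,y)|\leq\eta\,d(x,y)
\end{equation}
for all $x\in K$ and $y\in B(x,\rho)$.
\end{lemma}

\begin{proof}
Put $\epsilon=\eta/3$. For each $z\in K$, choose $r=r_z<\delta$ such that $S(z,v(z),r)\leq\epsilon$ and $|v-v(z)|\leq\epsilon$ on $K\cap B(z,r)$. Define
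$$h_z(y)=\max\big\{0,\ v(z)\cdot\Delta\phi(z,y)+\epsilon r-2\epsilon\,d(z,y)\big\}\quad\text{for }y\in B(z,r),$$
and $h_z=0$ elsewhere. The choice of $r$ gives
$$0\leq h_z(y)\leq2\epsilon\,(r-d(z,y))\quad\text{for }y\in B(z,r).$$
The right side is at most $2\epsilon\,d(y,y')$ for any $y'\notin B(z,r)$. So $h_z$ is $2$-Lipschitz on all of $X$, with values in $[0,\delta]$. It is clear from the formula that $h_z$ satisfies \eqref{bumpeq} whenever $x\in K$ and $h_z$ is positive at both $x$ and $y$.

Since $h_z(z)>0$, finitely many of the open sets $\{h_z>0\}$ cover $K$. Let $h$ be the maximum of the corresponding functions, and let $\rho=\frac14\min_Kh>0$. Given $x\in K$ and $y\in B(x,\rho)$, choose $h_z$ and $h_w$ attaining the maximum at $x$ and at $y$, respectively. Then $h_z(x)\geq4\rho$ and $h_w(y)>2\rho$, so both functions are positive at both points. Hence both satisfy \eqref{bumpeq}. So does $h$, because $\Delta h_z\leq\Delta h\leq\Delta h_w$.
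\end{proof}

\begin{proof}[Proof of Proposition \ref{ascent}]
Suppose that $x\in U$ and $s(x,v)>0$ for every $v\in\Sph$. Then $x$ lies in some $U_c$, because $\Sph$ is compact and $S$ is $1$-Lipschitz in $v$. So assume, for a contradiction, that $s(x,\cdot)$ has a zero for all $x$ in a subset of $U$ of positive measure.

The quantity
$$\|\xi\|_x=\limsup_{y\to x}\frac{|\xi\cdot\Delta\phi(x,y)|}{d(x,y)}$$
is a seminorm in $\xi\in\R^n$ and is Borel in $x$. It is a norm for almost every $x\in U$, by uniqueness of the differential of the zero function. Therefore, for some $\lambda\in(0,1)$, the Borel set
$$Z=\Big\{(x,v)\in U\times\Sph:\ s(x,v)=0,\ \min_{\xi\in\Sph}\|\xi\|_x>\lambda\Big\}$$
projects to a set of positive measure in $X$. By (S), there are a compact $K\subseteq U$ with $\mu(K)>0$ and a continuous $v\colon K\to\Sph$ whose graph lies in $Z$.

\emph{Choice of scales.} Let $\eta_j=2^{-j-2}\lambda$ for $j\geq1$, so that $\sum\eta_j=\lambda/4$, and let $\tau_0=1$. Given $\tau_{j-1}$, apply Lemma \ref{bump} with $\eta=\eta_j$ and $\delta=\eta_j\tau_{j-1}$ to obtain $h_j$ and $\rho_j$. Then choose $\tau_j\in(0,\rho_j)$ so that for every $(x,\xi)\in K\times\Sph$ there is a point $y$ with
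\begin{equation}\label{witness}
\tau_j<d(x,y)<\rho_j\quad\text{and}\quad|\xi\cdot\Delta\phi(x,y)|>\lambda\,d(x,y).
\end{equation}
This is possible by compactness: the pairs $(x,\xi)$ that admit such a $y$ form an open set, and these sets increase to $K\times\Sph$ as $\tau_j\downarrow0$. We now have $\tau_0>\rho_1>\tau_1>\rho_2>\dots\to0$. Define
$$F=h_1-h_2+h_3-h_4+\cdots.$$
The series converges uniformly.

\emph{Increments of $F$.} Let $x\in K$, $y\in X$ and $t=d(x,y)>0$. Then
\begin{align*}
|\Delta h_i-v(x)\cdot\Delta\phi|&\leq\eta_it&&\text{if }t<\rho_i,\\
|\Delta h_i|&\leq\eta_it&&\text{if }t\geq\tau_{i-1}.
\end{align*}
The first case covers an initial segment $1\leq i\leq k$ of the indices, where $k\geq0$, and the second covers all $i\geq k+2$. The sum $w_k=\sum_{i\leq k}(-1)^{i+1}v(x)$ equals $v(x)$ for odd $k$ and $0$ for even $k$. Since $h_{k+1}$ is $2$-Lipschitz, we get
\begin{equation}\label{Flip}
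|\Delta F|\leq(1+2+\lambda/4)\,t\leq4t.
\end{equation}
If $\tau_j<t<\rho_j$, then $k=j$ and the second case also covers $i=j+1$. Thus
\begin{equation}\label{window}
|\Delta F-w_j\cdot\Delta\phi|\leq\lambda t/4\qquad\text{if }\tau_j<t<\rho_j.
\end{equation}

\emph{The contradiction.} We argue as in the usual proof of Stepanov's theorem. By \eqref{Flip}, $F|_K$ has a $4$-Lipschitz extension $f\colon X\to\R$, and $|f-F|\leq8\dist(\cdot,K)$. Choose a density point $x\in K$ of $K$ at which $f$ is differentiable. By \eqref{density}, $\Delta F=df_x\cdot\Delta\phi+o(t)$ as $y\to x$. Comparing with \eqref{window}, for all large $j$ we have
$$|(df_x-w_j)\cdot\Delta\phi|\leq\lambda t/3\qquad\text{whenever }\tau_j<t<\rho_j.$$
By \eqref{witness}, this forces $|df_x-w_j|\leq1/3$ for all large $j$. That is impossible, since $|w_j-w_{j+1}|=1$.
\end{proof}

\section{Covering most of a ball}\label{coversection}

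\begin{prop}\label{cover}
Let $K\subseteq U_c$ be compact. Then for all $x\in K$ and $0<r<1$,
$$\big|B(\phi(x),cr/8)\setminus\phi(K\cap B(x,r))\big|\leq C_1\,\mu(B(x,r)\setminus K),$$
where $C_1=\omega_nC_0(40/c^2)^n$.
\end{prop}

\begin{proof}
Let $M$ be the set on the left, and fix $p\in M$. Let $z$ minimize over $K$ the function
$$\Phi(y)=|\phi(y)-p|+\frac c4\,d(x,y),$$
which is $2$-Lipschitz on $X$. Put $t=|\phi(z)-p|$. From $\Phi(z)\leq\Phi(x)<cr/8$ we get $d(x,z)<r/2$ and $t<r/8$. Since $p\in M$, it follows that $t>0$.

Let $v=(p-\phi(z))/t$. As $z\in U_c$, there is $y\in B(z,ct)$ with $v\cdot\Delta\phi(z,y)\geq c^2t$. Then
$$|\phi(y)-p|^2=|\Delta\phi(z,y)-tv|^2\leq c^2t^2-2c^2t^2+t^2,$$
and therefore
\begin{equation}\label{descent}
|\phi(y)-p|\leq(1-c^2/2)\,t,\qquad\Phi(y)\leq\Phi(z)-c^2t/4.
\end{equation}
Consider the ball $H_p=B(y,c^2t/8)$. On it $\Phi<\Phi(z)$, so it misses $K$. In particular, its radius is at most $\diam X$. It lies in $B(x,r)$, because $r/2+2t<r$. Writing $t_p=t$, we have shown that
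$$H_p\subseteq B(x,r)\setminus K,\qquad\phi(H_p)\subseteq B(p,t_p),\qquad\mu(H_p)\geq C_0^{-1}(c^2t_p/8)^n.$$

By the $5r$-covering lemma, there are disjoint balls $B(p_i,t_{p_i})$, with $p_i\in M$, whose fivefold enlargements cover $M$. The balls $H_{p_i}$ have disjoint images, so they are disjoint. Hence
$$|M|\leq\omega_n5^n\sum_it_{p_i}^n\leq C_1\sum_i\mu(H_{p_i})\leq C_1\,\mu(B(x,r)\setminus K).\qedhere$$
\end{proof}

\section{Obtaining bi-Lipschitz pieces}\label{piecesection}

\begin{prop}\label{piece}
Every Borel set $A\subseteq U$ of positive measure contains a compact set of positive measure on which $\phi$ is bi-Lipschitz.
\end{prop}

\begin{proof}
By Proposition \ref{ascent}, for some $c$ there is a compact $K_0\subseteq A\cap U_c$ of positive measure. Applying Proposition \ref{cover} to a small ball around a density point of $K_0$ gives $|\phi(K_0)|>0$. By (S), $\phi|_{K_0}$ has a continuous right inverse on a compact set of positive Lebesgue measure. The image of this right inverse is a compact set $K_1\subseteq K_0$ on which $\phi$ is injective. Since $\phi$ is $1$-Lipschitz, $\mu(K_1)\geq|\phi(K_1)|>0$.

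Fix $\epsilon>0$ with $2C_1\epsilon<\omega_n(c/16)^n$. The closed sets
$$\{x\in K_1:\ \mu(B(x,r)\setminus K_1)\leq\epsilon r^n\text{ for all }0<r\leq1/m\},\qquad m\in\mathbb{N},$$
cover the density points of $K_1$. So one of them contains a compact set $K$ with $\mu(K)>0$ and $\diam K\leq1/m$.

Let $x,x'\in K$ be distinct, let $r=d(x,x')/2$, and suppose that $|\phi(x)-\phi(x')|\leq cr/16$. Then $D=B(\phi(x),cr/16)$ lies in both $B(\phi(x),cr/8)$ and $B(\phi(x'),cr/8)$. By injectivity, the sets $\phi(K_1\cap B(x,r))$ and $\phi(K_1\cap B(x',r))$ are disjoint, so every point of $D$ is missed by at least one of them. Proposition \ref{cover}, applied to $K_1$, gives $|D|\leq2C_1\epsilon r^n$. This contradicts the choice of $\epsilon$. Hence $|\phi(x)-\phi(x')|\geq\frac{c}{32}\,d(x,x')$ on $K$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{strong}}\label{proofsection}

Take a maximal disjoint family of compact subsets of $U$ of positive measure on each of which $\phi$ is bi-Lipschitz. It is countable because $\mu$ is $\sigma$-finite, and it covers almost all of $U$ by Proposition \ref{piece}. This is the first assertion of Theorem \ref{strong}.

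Let $K$ be a member of this family, and let $L$ be the bi-Lipschitz constant of $\phi|_K$. Almost every $x\in K$ is a density point of $K$ whose image is a density point of $\phi(K)$, since $(\phi|_K)^{-1}$ takes null sets to null sets. Fix such an $x$ and a tangent $(Y,y_0)$ at $x$, with $r_j$ and $\psi_j$ as in (T1) and (T2). Define $G_j\colon Y\to\R^n$ by
$$G_j(a)=r_j^{-1}\big(\phi(\psi_j(a))-\phi(x)\big).$$
By \eqref{density}, $\dist(\psi_j(a),K)=o(r_j)$ uniformly on bounded subsets of $Y$. So (T1) gives $G_j(y_0)\to0$ and, uniformly on bounded sets,
$$L^{-1}d_Y(a,b)-o(1)\leq|G_j(a)-G_j(b)|\leq d_Y(a,b)+o(1).$$
By the Arzel\`a--Ascoli argument, a subsequence converges uniformly on bounded sets to an $L$-bi-Lipschitz map $G\colon Y\to\R^n$.

To see that $G$ is onto, let $p\in\R^n$. By \eqref{density} applied to $\phi(K)\subseteq\R^n$, there are $z_j\in K$ with $\phi(z_j)=\phi(x)+r_jp+o(r_j)$. Then $d(z_j,x)=O(r_j)$, because $\phi|_K$ is bi-Lipschitz. By (T2), there is a bounded sequence $a_j\in Y$ with $d(\psi_j(a_j),z_j)=o(r_j)$. Thus $G_j(a_j)\to p$, and $G(a)=p$ for any accumulation point $a$ of this sequence. This proves Theorem \ref{strong}.

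A space with an $L$-bi-Lipschitz map onto $\R^n$ is Ahlfors $n$-regular, with a constant depending only on $L$ and $n$. It is uniformly rectifiable with $\alpha=1$ and $\beta=L$. Since $L$ does not depend on the tangent, and tangents exist, Theorem \ref{main} follows.\qed

\section{Additional corollaries}\label{corsection}

Two other results of \cite{GCD15} follow quickly from the arguments above. The first contains Corollary 1.2 of that paper, and is also a consequence of \cite{BL17} and \cite{Ki94}.

\begin{cor}
Under the hypotheses of Theorem \ref{main}, for almost every $x\in U$ there is a norm $N_x$ on $\R^n$ such that every tangent of $X$ at $x$ is isometric to $(\R^n,N_x)$.
\end{cor}

\begin{proof}
Kirchheim's theorem (\cite{Ki94}, Theorem 2) states that if $g\colon\R^n\to\ell^\infty$ is Lipschitz, then for almost every $p$ there is a seminorm $N$ with
$$\|g(q)-g(q')\|_\infty=N(q-q')+o(|q-p|+|q'-p|).$$
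Embed $X$ isometrically in $\ell^\infty$. In the notation of Section \ref{proofsection}, apply this to a Lipschitz extension of $(\phi|_K)^{-1}$ at $p=\phi(x)$, which is possible for almost every $x\in K$. In the limit we obtain $d_Y(a,b)=N(G(a)-G(b))$. Since $G$ is a bijection, $N$ is a norm.
\end{proof}

Section \ref{ascentsection} used Ahlfors regularity only through the doubling property of $\mu$. We therefore recover Corollary 5.1 of \cite{GCD15} as well.

\begin{cor}
Let $(U,\phi)$ be an $n$-dimensional chart in a complete Lipschitz differentiability space with any doubling measure. For almost every $x\in U$ there is $c>0$ with the following property. If $Y$ is a tangent at $x$ and $G\colon Y\to\R^n$ is a limit of the maps $G_j$ defined above, then $G(B(a,r))\supseteq B(G(a),cr/4)$ for all $a\in Y$ and $r>0$.
\end{cor}

\begin{proof}
By Proposition \ref{ascent}, we may assume that $x$ is a density point of some $U_c$. For $z\in Y$, the point $\psi_j(z)$ is within $o(r_j)$ of $U_c$. Passing to the limit in the definition of $U_c$, we find for each $v\in\Sph$ and $\rho>0$ a point $y\in Y$ with $d_Y(z,y)\leq\rho$ and $v\cdot\Delta G(z,y)\geq c\rho$.

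Given $p\in B(G(a),cr/4)$, let $z$ minimize $|G-p|+\frac c4d_Y(a,\cdot)$ over $Y$. Then $d_Y(a,z)<r$. If $G(z)\neq p$, the computation leading to \eqref{descent} gives a point with a smaller value. Hence $G(z)=p$.
\end{proof}

\end{document}
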